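\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\MB}{M_{\mathrm{BES}}}
\newcommand{\DMSsph}[1]{\mu_{\mathrm{DMS}}^{#1}}
\newcommand{\DKRVsph}{\mu_{\mathrm{DKRV}}^{\gamma,\gamma,\gamma}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A direct proof that the two unit area\\ quantum spheres agree}
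\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unit area sphere of Liouville quantum gravity has two standard definitions. Duplantier, Miller and Sheffield build it from a Bessel excursion, while David, Kupiainen, Rhodes and Vargas reweight a Gaussian free field. Aru, Huang and Sun proved that the definitions agree, and Ang, Holden and Sun found a shorter proof using uniform embeddings. We give a direct proof for all $\gamma\in(0,2)$. Rooting the surface according to its area roots the Bessel excursion at a uniform time. Seen from that time, the excursion is a pair of independent Bessel processes, whose logarithms form the radial part of the Liouville field. No approximation scheme, decomposition at the maximum or auxiliary random embedding is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Liouville quantum gravity, which goes back to Polyakov \cite{Pol}, studies random surfaces whose area measure is formally $e^{\gamma h}dz$, with $h$ a variant of the Gaussian free field (GFF). When the surface is a sphere of area one, there are two ways to say which variant is meant.

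\cite{DKRV} starts from the path integral. Three points are fixed on the Riemann sphere, a logarithmic singularity is added to the GFF at each of them, and the law of the field is reweighted by a power of its total area.

\cite{DMS} works with surfaces up to conformal change of coordinates, following \cite{She}. The sphere is represented by a cylinder with its two ends marked, and the circle averages of the field are read off a Bessel excursion. Further marked points are sampled from the area measure.

\cite{AHS17} proved that the two constructions give the same sphere with three marked points. The proof approximates both objects by conditioned free fields in large disks. It requires a double limit, uniform moment estimates and control of the position of the third point. \cite{Cer} proved the analogous theorem for the disk, also by a limiting procedure.

\cite[Sections 2.3--2.4 and Appendix B]{AHS24} contains the shortest earlier proof that we know, and the one closest to ours. It has four stages. First, one proves an identity between a conditioned Brownian motion with drift, shifted by a Lebesgue-distributed time, and an unconditioned one. Second, one deduces that the two-pointed sphere, translated along the cylinder by a Lebesgue-distributed amount, is a Liouville field with two insertions. Third, one adds an insertion to this field by the Girsanov theorem. Fourth, one moves the insertion to a fixed position and removes the auxiliary translation. A textbook account of the equivalence is given in \cite[Chapter 7]{BP}.

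Here we sample the third point at the outset and keep the original clock of the Bessel excursion. In that clock the point is already uniformly distributed, so there is no translation to introduce or to remove. The second and fourth stages disappear. The first becomes the classical decomposition of Bismut \cite{Bis}, which we prove in four lines, and the third is needed only for a stationary Gaussian field.

\subsection{Outline and main result}

We keep the notation of \cite{AHS17}. Thus $\DKRVsph$ is the law of the unit volume Liouville measure with three insertions of weight $\gamma$, and $\DMSsph{3}$ is the law of the unit area quantum sphere with three marked points. Both are defined in Section~\ref{sec:def}.

\begin{theorem}[{\cite[Theorem 1.1]{AHS17}}]\label{thm:main}
Let $\gamma\in(0,2)$ and let $z_1,z_2,z_3\in\C\cup\{\infty\}$ be distinct. Embed a sample of $\DMSsph{3}$ in the Riemann sphere with its marked points at $z_1,z_2,z_3$. Then its field has the law of the unit volume Liouville field with insertions of weight $\gamma$ at these points. In particular, its area measure has law $\DKRVsph$.
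\end{theorem}

\begin{remark}
No result of \cite{AHS17} or \cite{AHS24} is used. Beyond the two definitions, we need only the basic properties of Gaussian multiplicative chaos and of Bessel excursions stated in Section~\ref{sec:def}. Two devices are shared with the earlier proofs: the rooted measure of \cite{DS}, and the integration over the additive constant of \cite{DKRV}.
\end{remark}

The idea is as follows. Let $X$ be the circle average process on the cylinder and $Z$ the excursion that encodes it. Given $Z$, the expected area of a ring of width $du$ is $2\pi e^{\gamma X_u}du$. The encoding of \cite{DMS} makes this a constant multiple of $dt$, where $t$ is the time parameter of $Z$. Now cut $Z$ at a time chosen from $dt$. The future is a Bessel process by the Markov property, and so is the past, by time reversal. Taking logarithms gives two Brownian motions with drift, so the surface seen from its third point is a Gaussian field plus an independent constant.

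In Section~\ref{sec:cyl} we rewrite the definition of $\DKRVsph$ on the cylinder. In Section~\ref{sec:equi} we carry out the argument above and arrive at the same formula.

\section{The two definitions of the unit area quantum sphere}\label{sec:def}

Throughout, $\gamma\in(0,2)$ and
\[
Q=\frac2\gamma+\frac\gamma2,\qquad a=Q-\gamma,\qquad s=3\gamma-2Q,\qquad \delta=4-\frac{8}{\gamma^2}.
\]
Note that $\delta<2$ and
\begin{equation}\label{eq:param}
s=\gamma-2a=\gamma\delta/2 .
\end{equation}
Test functions are nonnegative and measurable. The letter $C$ denotes a constant in $(0,\infty)$ that may change from line to line but does not depend on the test functions. We write ``$\const$'' for a deterministic additive constant.

\subsection{The free field on the cylinder and its area measure}

Let $\cQ=\C/2\pi i\Z$, with points $w=u+i\theta$ and $w'=u'+i\theta'$, and write $dw=du\,d\theta$. A function of $u$ is also viewed as a function on $\cQ$. Put
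\[
K(w,w')=\max(u,u')-\log|e^w-e^{w'}| .
\]
This kernel depends only on $w-w'$, tends to $0$ as $|u-u'|\to\infty$, and has mean zero in $w$ on every circle $\{u=u_0\}$. In the coordinate $z=e^w$, the whole-plane GFF with mean zero on the unit circle has covariance
\begin{equation}\label{eq:cov}
\tfrac12\big(|u|+|u'|-|u-u'|\big)+K(w,w').
\end{equation}
It is therefore an independent sum $B+\eta$. The \emph{radial part} $B$ is a two-sided standard Brownian motion with $B_0=0$. The \emph{angular part} $\eta$ is the centered Gaussian field with covariance $K$, and its law is invariant under translations of $\cQ$.

For each field $h$ in this paper, the area measure $\mu_h$ is the almost sure limit of $\eps^{\gamma^2/2}e^{\gamma h_\eps(w)}dw$ along $\eps=2^{-n}$, where $h_\eps$ is the circle average. The limit is taken away from the finitely many logarithmic singularities, which receive no mass. It is nonzero and has no atoms. For a fixed conformal map $\psi$, the measure $\mu_h$ is almost surely the image under $\psi$ of the area measure of
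\begin{equation}\label{eq:coord}
h\circ\psi+Q\log|\psi'| .
\end{equation}
See \cite{DS} or \cite[Chapters 2 and 3]{BP}. It is immediate from the definition that $h\mapsto\mu_h$ commutes with translations, and that $\mu_{h+f}=e^{\gamma f}\mu_h$ when $f$ is continuous away from the singularities. We write $A(h)$ for the total mass of $\mu_h$ and, when it is finite,
\[
\bar h=h-\gamma^{-1}\log A(h)
\]
for the field normalized to have area one. Adding a constant $c$ to $h$ multiplies $A(h)$ by $e^{\gamma c}$ and does not change $\bar h$.

We use the Cameron--Martin theorem in two standard forms. If a field $h$ and a real variable $N$ are jointly centered Gaussian, then
\begin{equation}\label{eq:CM}
\E[e^{N}F(h)]=\E[e^N]\;\E\big[F\big(h+\Cov(h(\cdot),N)\big)\big].
\end{equation}
The second form is the rooted measure formula
\begin{equation}\label{eq:root}
\E\int_\cQ J(\eta,w)\,\mu_\eta(dw)=\int_\cQ\E\big[J\big(\eta+\gamma K(\cdot,w),w\big)\big]\,dw ;
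\end{equation}
see \cite[Section 3.3]{DS} for the GFF and \cite{Sha} for general Gaussian fields. It is the limit of \eqref{eq:CM} with $N=\gamma\eta_\eps(w)$, since $\Var\eta_\eps(w)=\log(1/\eps)+o(1)$ and the regularized measures converge locally in $L^1$.

\subsection{The David--Kupiainen--Rhodes--Vargas sphere}

Let $\hat g(z)=\pi^{-1}(1+|z|^2)^{-2}$, and let $h_{\hat g}$ be the whole-plane GFF with mean zero against $\hat g(z)dz$. Its covariance is
\begin{equation}\label{eq:green}
G(z,z')=-\log|z-z'|-\tfrac14\log\hat g(z)-\tfrac14\log\hat g(z')+\const ,
\end{equation}
which extends continuously to pairs of distinct points of $\C\cup\{\infty\}$. Set
\[
h_L=h_{\hat g}+\frac Q2\log\hat g+\gamma\sum_{i=1}^3G(\cdot,z_i).
\]

\begin{definition}\label{def:DKRV}
The \emph{unit volume Liouville field} with insertions of weight $\gamma$ at $z_1,z_2,z_3$ is the field $\bar h_L$ under the probability measure proportional to $A(h_L)^{-s/\gamma}\,d\P$. The law of its area measure is $\DKRVsph$.
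\end{definition}

The definition makes sense for every $\gamma\in(0,2)$, because $A(h_L)\in(0,\infty)$ almost surely and $\E[A(h_L)^{-s/\gamma}]<\infty$ \cite[Lemma 3.10]{DKRV}.

\subsection{The Duplantier--Miller--Sheffield sphere}

A quantum surface is a domain with a field and marked points, considered up to the changes of coordinates \eqref{eq:coord}.

Let $P_x$ be the law of the Bessel process of dimension $\delta$ started at $x>0$ and absorbed at $0$. Let $\nu$ be the Bessel excursion measure of dimension $\delta$. We write $Z$ for the excursion and $\zeta$ for its duration, and we set $Z=0$ outside $[0,\zeta]$. The measure $\nu$ has the following properties \cite{PY}, the first two of which characterize it up to a constant factor.
\begin{enumerate}
\item[(M)] \emph{Markov property.} For $t>0$, on $\{\zeta>t\}$ and given $Z|_{[0,t]}$, the path $(Z_{t+r})_{r\ge0}$ has law $P_{Z_t}$.
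\item[(E)] \emph{Entrance law.} $\nu(Z_t\in dx)=C\,t^{\delta/2-2}\,x\,e^{-x^2/(2t)}\,dx$ for $t,x>0$.
\item[(R)] \emph{Reversibility.} $\nu$ is invariant under $Z\mapsto Z_{\zeta-\cdot}$.
\end{enumerate}

\begin{remark}
These properties hold for all $\delta<2$, including the range $\delta\le0$ that corresponds to $\gamma\le\sqrt2$. Indeed, put $d=4-\delta$. Then $\nu$ is the mixture, with weight $T^{-d/2}dT$, of the $d$-dimensional Bessel bridges from $0$ to $0$ of duration $T$; see \cite{PY} and \cite[Section 3]{DMS}. Each bridge is reversible, which gives (R). On $[0,t]$ with $t<T$, the bridge has density $(T/(T-t))^{d/2}e^{-Z_t^2/(2(T-t))}$ with respect to the $d$-dimensional Bessel process from $0$. Integrating over $T>t$ gives the density $CZ_t^{2-d}$ for $\nu$. This yields (E). It also yields (M), because the Doob transform of the $d$-dimensional Bessel process by $x^{2-d}$ is the $\delta$-dimensional one killed at $0$.
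\end{remark}

Let $X$ be the process $\frac2\gamma\log Z$ parametrized by its quadratic variation:
\begin{equation}\label{eq:X}
X_{u(t)}=\frac2\gamma\log Z_t,\qquad u(t)=\frac{4}{\gamma^2}\int_{\zeta/2}^t\frac{dr}{Z_r^2}.
\end{equation}
Here $u(\cdot)$ maps $(0,\zeta)$ onto $\R$. A base point other than $\zeta/2$ would only translate $X$. Let $\MB$ be the law of $h=X+\eta$, where $Z$ is sampled from $\nu$ and $\eta$ is independent of $Z$. This is an infinite measure, and we write $\MB[\,\cdot\,]$ for integration against it.

\begin{definition}[{\cite[Definition 4.21]{DMS}}]\label{def:DMS}
$\DMSsph{2}$ is the law of the quantum surface $(\cQ,h,+\infty,-\infty)$ under $\MB$ conditioned on $A(h)=1$. Marking a third point sampled from $\mu_h$ gives $\DMSsph{3}$.
\end{definition}

As usual, conditioning on $A(h)=1$ means conditioning on $A(h)\in I$ and shrinking the interval $I$ to $\{1\}$. We will see that the conditional law of the normalized surface does not depend on $I$ at all.

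\section{\texorpdfstring{$\DKRVsph$}{The DKRV sphere} in cylinder coordinates}\label{sec:cyl}

Let $\psi:\cQ\to(\C\cup\{\infty\})\setminus\{z_1,z_2\}$ be the conformal map that takes $(+\infty,-\infty,0)$ to $(z_1,z_2,z_3)$. With $B$ and $\eta$ independent as above, define
\[
Y_u=B_u-a|u|,\qquad \Phi=Y+\eta+\gamma K(\cdot,0).
\]
The next statement is a case of the M\"obius covariance of the Liouville field and of its independence of the background metric, which are known from \cite{DKRV,AHS17}. To be self-contained we verify it directly. As in those papers, the tool is a Cameron--Martin shift.

\begin{proposition}\label{prop:DKRV}
Let $\phi$ be the unit volume Liouville field of Definition~\ref{def:DKRV}. Then $\E[A(\Phi)^{-s/\gamma}]\in(0,\infty)$, and for every test function $F$,
\begin{equation}\label{eq:target}
\E\big[F(\phi\circ\psi+Q\log|\psi'|)\big]=\frac{\E[A(\Phi)^{-s/\gamma}F(\bar\Phi)]}{\E[A(\Phi)^{-s/\gamma}]}.
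\end{equation}
\end{proposition}

\begin{proof}
Put $\ell=\frac14\log(|\psi'|^2\,\hat g\circ\psi)$, a smooth function on $\cQ$. Since $\psi(w)$ is a M\"obius function of $e^w$, we have $|\psi(w)-\psi(w')|^2=|\psi'(w)\psi'(w')|\,e^{-u-u'}|e^w-e^{w'}|^2$. So \eqref{eq:green} becomes
\begin{equation}\label{eq:greencyl}
G(\psi(w),\psi(w'))=K(w,w')-\tfrac12|u-u'|-\ell(w)-\ell(w')+\const .
\end{equation}
Letting $u'\to+\infty$, letting $u'\to-\infty$ and setting $w'=0$, we find that the functions $G(\psi(\cdot),z_i)$ for $i=1,2,3$ are, up to additive constants,
\[
\tfrac12u-\ell,\qquad -\tfrac12u-\ell,\qquad K(\cdot,0)-\tfrac12|u|-\ell .
\]
Moreover $\frac Q2\log(\hat g\circ\psi)+Q\log|\psi'|=2Q\ell$. Hence
\[
\tilde h:=h_L\circ\psi+Q\log|\psi'|=h_{\hat g}\circ\psi+f,\qquad f=\gamma K(\cdot,0)-\tfrac\gamma2|u|-s\ell+\const .
\]

Write $h_{\hat g}\circ\psi=h_0+N$, where $N$ is its mean on the circle $\{u=0\}$. By \eqref{eq:greencyl}, the field $h_0$ has covariance \eqref{eq:cov}, so it has the law of $B+\eta$, and
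\[
\Cov(h_0(w),N)=-\tfrac12|u|-\ell(w)+\const .
\]
Since $\tilde h$ and $h_0+f$ differ by the constant $N$,
\[
\E\Big[A(\tilde h)^{-s/\gamma}F\big(\overline{\tilde h}\big)\Big]=\E\Big[e^{-sN}A(h_0+f)^{-s/\gamma}F\big(\overline{h_0+f}\big)\Big].
\]
By \eqref{eq:CM}, the factor $e^{-sN}$ adds $\frac s2|u|+s\ell+\const$ to $h_0$. The terms in $\ell$ cancel, and $\frac s2-\frac\gamma2=-a$, so $h_0+f$ is replaced by a field with the law of $\Phi+\const$. The last display therefore equals $C\,\E[A(\Phi)^{-s/\gamma}F(\bar\Phi)]$. As $A(\tilde h)=A(h_L)$, the case $F=1$ gives the first claim, and dividing by it gives \eqref{eq:target}.
\end{proof}

\section{Equivalence of the two spheres}\label{sec:equi}

Translation by $w$ is a change of coordinates with derivative $1$. So $(\cQ,h,+\infty,-\infty,w)$ and $(\cQ,h(w+\cdot),+\infty,-\infty,0)$ are the same quantum surface. The following proposition identifies the translated field before any conditioning.

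\begin{proposition}\label{prop:DMS}
For every test function $H$,
\begin{equation}\label{eq:DMS}
\MB\left[\int_\cQ H\big(h(w+\cdot)\big)\,\mu_h(dw)\right]=C\int_\R e^{sc}\,\E[H(\Phi+c)]\,dc .
\end{equation}
\end{proposition}

We first deduce the theorem, and then prove the proposition in Sections~\ref{subsec:bismut} and~\ref{subsec:root}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I\subset(0,\infty)$ be a compact interval of positive length. Apply \eqref{eq:DMS} to $H(h)=\1_{A(h)\in I}\,A(h)^{-1}F(\bar h)$. On the left, translation preserves the area and $\mu_h/A(h)=\mu_{\bar h}$. On the right, substitute $y=e^{\gamma c}A(\Phi)$, so that $e^{sc}dc=\gamma^{-1}A(\Phi)^{-s/\gamma}y^{s/\gamma-1}dy$. We obtain
\[
\MB\left[\1_{A(h)\in I}\int_\cQ F\big(\bar h(w+\cdot)\big)\,\mu_{\bar h}(dw)\right]
=C\left(\int_I y^{s/\gamma-2}\,dy\right)\E\big[A(\Phi)^{-s/\gamma}F(\bar\Phi)\big].
\]
The case $F=1$ shows that $0<\MB(A(h)\in I)<\infty$. Dividing by it gives
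\[
\MB\left[\int_\cQ F\big(\bar h(w+\cdot)\big)\,\mu_{\bar h}(dw)\;\middle|\;A(h)\in I\right]
=\frac{\E[A(\Phi)^{-s/\gamma}F(\bar\Phi)]}{\E[A(\Phi)^{-s/\gamma}]}.
\]
The right side does not depend on $I$. It therefore describes $\DMSsph{3}$, embedded in $\cQ$ with marked points $(+\infty,-\infty,0)$. It is also the right side of \eqref{eq:target}. Transporting both fields to the Riemann sphere by $\psi$ proves the theorem.
\end{proof}

\subsection{The excursion seen from a uniform time}\label{subsec:bismut}

By \eqref{eq:X} we have $e^{\gamma X_{u(t)}}=Z_t^2$ and $du=4\gamma^{-2}Z_t^{-2}dt$. Therefore
\begin{equation}\label{eq:clock}
e^{\gamma X_u}\,du=4\gamma^{-2}\,dt .
\end{equation}
In view of \eqref{eq:clock}, the next lemma is Bismut's decomposition \cite{Bis} followed by Lamperti's time change \cite{Lam}. See \cite[Theorem XII.4.7]{RY} for the Brownian case of the decomposition.

\begin{lemma}\label{lem:bismut}
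For every test function $F$ on continuous functions from $\R$ to $\R$,
\[
\nu\left[\int_\R F(X_{u+\cdot})\,e^{\gamma X_u}\,du\right]=C\int_\R e^{sc}\,\E[F(Y+c)]\,dc .
\]
\end{lemma}

\begin{proof}
For $0<t<\zeta$ let $Z^{t,\pm}=(Z_{t\pm r})_{r\ge0}$ be the future and the reversed past. For test functions $F_-$ and $F_+$,
\begin{align*}
\nu\bigg[\int_0^\zeta F_-(Z^{t,-})\,F_+(Z^{t,+})\,dt\bigg]
&=\nu\bigg[\int_0^\zeta F_-(Z^{t,-})\,P_{Z_t}[F_+]\,dt\bigg] &&\text{by (M)}\\
&=\nu\bigg[\int_0^\zeta F_-(Z^{t,+})\,P_{Z_t}[F_+]\,dt\bigg] &&\text{by (R)}\\
&=\nu\bigg[\int_0^\zeta P_{Z_t}[F_-]\,P_{Z_t}[F_+]\,dt\bigg] &&\text{by (M)}\\
&=C\int_0^\infty P_x[F_-]\,P_x[F_+]\,x^{\delta-1}\,dx &&\text{by (E).}
\end{align*}
The last step uses $\int_0^\infty t^{\delta/2-2}xe^{-x^2/(2t)}dt=Cx^{\delta-1}$, where the integral converges because $\delta<2$. Thus, under $\nu(dZ)\1_{0<t<\zeta}\,dt$, the pair $(Z^{t,-},Z^{t,+})$ has the $\sigma$-finite law
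\begin{equation}\label{eq:pair}
C\int_0^\infty (P_x\otimes P_x)\,x^{\delta-1}\,dx .
\end{equation}

The two halves $(X_{u(t)\pm v})_{v\ge0}$ are obtained from $\frac2\gamma\log Z^{t,\pm}$ by the time change $dv=4\gamma^{-2}(Z^{t,\pm}_r)^{-2}dr$. Under $P_x$, with $W$ the driving Brownian motion, It\^o's formula gives
\[
d\Big(\frac2\gamma\log Z_r\Big)=\frac{2}{\gamma Z_r}\,dW_r+\frac{\delta-2}{\gamma Z_r^2}\,dr
\]
up to absorption. The martingale term has quadratic variation $dv$, and the drift term is $\frac\gamma4(\delta-2)\,dv=-a\,dv$. So the time-changed process is a Brownian motion with drift $-a$ started at $c=\frac2\gamma\log x$. It runs for infinite time, since it tends to $-\infty$. Under $P_x\otimes P_x$ the two halves therefore form a copy of $Y+c$.

Finally, $x^{\delta-1}dx=\frac\gamma2e^{sc}dc$ by \eqref{eq:param}. The lemma now follows from \eqref{eq:clock} and \eqref{eq:pair}.
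\end{proof}

\subsection{Rooting the angular part}\label{subsec:root}

\begin{proof}[Proof of Proposition~\ref{prop:DMS}]
Fix the excursion, so that $\mu_h(dw)=e^{\gamma X_u}\mu_\eta(dw)$. Apply \eqref{eq:root} with $J(\eta,w)=e^{\gamma X_u}H\big(X_{u+\cdot}+\eta(w+\cdot)\big)$. By stationarity, the translate by $w$ of $\eta+\gamma K(\cdot,w)$ has the law of $\eta+\gamma K(\cdot,0)$. Hence
\[
\E\int_\cQ H\big(h(w+\cdot)\big)\,\mu_h(dw)=2\pi\int_\R F(X_{u+\cdot})\,e^{\gamma X_u}\,du,
\]
where the expectation is over $\eta$ and $F(\xi)=\E[H(\xi+\eta+\gamma K(\cdot,0))]$. Integrate against $\nu$ and apply Lemma~\ref{lem:bismut}. Since $\E[F(Y+c)]=\E[H(\Phi+c)]$, this gives \eqref{eq:DMS}.
\end{proof}

\begin{remark}
Replacing $F(\xi)$ by $e^{-\gamma\xi_0}F(\xi)$ in Lemma~\ref{lem:bismut} gives
\[
\nu\left[\int_\R F(X_{u+\cdot})\,du\right]=C\int_\R e^{-2ac}\,\E[F(Y+c)]\,dc .
\]
If $X$ is described from its maximum, this becomes the Brownian identity behind the uniform embedding of \cite{AHS24}, where the constant is also computed. In the Bessel clock, that identity is thus Bismut's decomposition.
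\end{remark}

\end{document}
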